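\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sm}{\mathrm{sm}}

\title{A short proof of the irreducibility of secant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lopez and Ran on the
irreducibility of the double locus of a general projection. It works
by differentiating functions on the affine cone, and uses neither the
Fulton--Hansen theorem nor the simple connectivity of projective space.
\end{abstract}

\maketitle

A variety of small codimension in $\PP^r$ acquires a double locus of
positive dimension when it is projected from a general point. The
question whether this locus is irreducible goes back to Franchetta's
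work on surfaces, and it recurs in the study of multiple point loci
\cite{GP} and entry loci \cite{BV}. Lopez and Ran \cite{LR} proved
irreducibility for normal varieties whose hyperplane sections are not
too singular, and deduced a form of Zak's linear normality theorem.
Their proof is the only one we know of. It takes the Stein
factorization of the secant map over a normalized blow-up, obtains a
ramification divisor from the simple connectivity of $\PP^r$, keeps
that divisor off the diagonal by the Fulton--Hansen theorem, and then
excludes it by analysing a tangential projection. Here we prove their
result (Theorems 1 and 2 below) without these tools. We show instead
that a certain graded ring has nothing in negative degree, and use the
fact that differentiation lowers degrees. This last device comes from
invariant theory \cite{PPY}.

We work over $\CC$. Throughout, $Y\subsetneq\PP^r$ is an irreducible
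nondegenerate variety of dimension $m$ and codimension $c=r-m$. We
write $T_y\subset\PP^r$ for its tangent space at $y\in Y_\sm$, and
$\langle\ \rangle$ for linear span. Put
\[
I=\overline{\{(x,y,q):\ x\ne y,\ q\in\langle x,y\rangle\}}
\subset Y\times Y\times\PP^r,
\]
and let $p_1:I\to Y$ and $f:I\to\PP^r$ be the first and last
projections. The variety $I$ is irreducible, and $Y$ is
\emph{non-projectable} if $f$ is onto. For a linear space $Q$ disjoint
from $Y$, the \emph{double locus} of the projection $\pi_Q$ from $Q$ is
\[
C_Q=p_1(f^{-1}(Q))\subset Y.
\]
A smooth point $y$ lies in $C_Q$ exactly when it shares its image with
another point of $Y$ or $T_y$ meets $Q$, that is, when the fibre of
$\pi_Q|_Y$ through $y$ is not the reduced point $y$. For singular
points see Remark 1.

Following \cite{LR}, let $\sigma(Y)$ be the largest $k$ with this
property: through a general point of some prime divisor of $Y$ there
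passes a $k$-dimensional subvariety of $Y_\sm$ along which a single
hyperplane is tangent to $Y$.

\begin{theorem}[Lopez--Ran]
Suppose that $Y$ is normal and
\begin{equation}\label{hyp}
2m>r+\sigma(Y)-1,\qquad\text{or equivalently}\qquad \sigma(Y)\le m-c.
\end{equation}
Let $Q$ be a linear space disjoint from $Y$ with $0\le\dim Q<c-1$.
Then $C_Q$ is connected, and it is irreducible if $Q$ is general.
\end{theorem}

The variety $Y$ has the \emph{irreducible secant cone} (ISC) property
if the general fibre of $f$ is irreducible. Recall that a dominant
morphism $X\to S$ of irreducible complex varieties has irreducible
general fibre if and only if $\CC(S)$ is algebraically closed in
$\CC(X)$ \cite[4.5.9, 9.7.7]{G}. So it makes no difference that
\cite{LR} defines the property on another birational model of $I$.

\begin{theorem}[Lopez--Ran]
If $Y$ is normal and satisfies \eqref{hyp}, then $Y$ is
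non-projectable and has the ISC property.
\end{theorem}

\begin{proof}[Proof that Theorem 2 implies Theorem 1]
If $Q$ is a general point, then $f^{-1}(Q)$ is irreducible by
Theorem 2. If $Q$ is general of positive dimension, we use Bertini's
theorem, as Mumford did \cite[p.~115]{Mo}: under a surjection from an
irreducible variety onto $\PP^r$, a general linear space of positive
dimension has irreducible preimage \cite[Thm.~3.3.1]{L}. Finally, $f$
is proper with connected general fibre and $\PP^r$ is normal, so all
fibres of $f$ are connected by Zariski's connectedness theorem. Hence
$f^{-1}(Q)$ is connected for every $Q$. Now apply $p_1$.
\end{proof}

\begin{corollary}
If $Y$ is smooth and $m>\frac23(r-1)$, then $Y$ is non-projectable and
has the ISC property. In particular the double locus of its general
projection to $\PP^{r-1}$ is irreducible.
\end{corollary}

\begin{proof}
By Zak's theorem on tangencies \cite[Ch.~I, Cor.~1.8]{Z}, a hyperplane
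is tangent to $Y$ along a set of dimension at most $c-1$. Thus
$r+\sigma(Y)-1\le 2r-m-2<2m$.
\end{proof}

\begin{remarks}
1. We refer to the arXiv version of \cite{LR}. Its Theorem 1 describes
the double locus by the condition on scheme-theoretic fibres at all
points of $Y$, whereas its proof concerns $p_1(f^{-1}(Q))$. The two
descriptions agree on $Y_\sm$, hence everywhere if $Y$ is smooth. Read
literally, the first also includes every singular point whose Zariski
tangent space meets $Q$. With those points added the statement is
false, as the Example at the end shows. This is why $C_Q$ is defined as
above. Theorem 2 and Corollary 3 are not affected.

2. Non-projectability is a hypothesis in Theorems 1 and 2 of
\cite{LR}, and is removed there in the smooth case by way of linear
normality. Here it comes out of the proof.

3. The idea of playing \eqref{hyp} against a divisor on which the
secant map degenerates is that of \cite{LR}. Step 4 below adapts an
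argument of Panyushev, Premet and Yakimova \cite[Thm.~1.1]{PPY}, who
were inspired by Skryabin \cite{S}. They show that homogeneous
polynomials whose differentials are independent outside codimension 2
generate an algebraically closed subalgebra of the polynomial ring.
Stability under partial derivatives also appears in Zariski's proof of
the purity of the branch locus \cite{Za}.
\end{remarks}

We turn to the proof of Theorem 2. Assume $c\ge2$, as is automatic in
Theorem 1; the classical case of hypersurfaces is recalled afterwards.
By \eqref{hyp} we then have $m\ge2$. Let
$\hat Y\subset\CC^{r+1}\setminus\{0\}$ be the cone over $Y_\sm$, and
consider the addition map
\[
z=(z_0,\dots,z_r):\hat Y\times\hat Y\to\CC^{r+1},\qquad
z(\xi,\eta)=\xi+\eta .
\]
The image of $dz$ is the sum of the two tangent spaces (Terracini's
lemma). So $dz_0,\dots,dz_r$ are linearly independent at every point
of the smooth open set
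\[
U=\{(\xi,\eta):\ \langle T_{[\xi]},T_{[\eta]}\rangle=\PP^r\}.
\]
We shall show that a regular function on $U$ which is algebraic over
$\CC(z)$ is a polynomial in $z$. For $x\in Y_\sm$ put
\[
R_x=\{y\in Y_\sm:\ \langle T_x,T_y\rangle\ne\PP^r\},
\]
and let $K_x$ be the union of $x$ and the lines of $Y$ through $x$.
The set $K_x$ is closed and lies in $Y\cap T_x$, so $\dim K_x\le m-1$.

\medskip\noindent
\emph{Step 1. For general $x$, the set $R_x\setminus K_x$ has
codimension at least $2$ in $Y$.}

By the biduality theorem \cite{K}, if a hyperplane $H$ is a smooth
point of the dual variety $Y^*$, then its points of tangency lie in a
linear space contained in $Y$. The hyperplanes containing $T_x$ form a
$\PP^{c-1}$. Since $x$ is general, those that are singular points of
$Y^*$ form a closed subset $\Sigma$ of dimension at most $c-2$. If
$y\in R_x\setminus K_x$, some hyperplane is tangent at both $x$ and
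$y$, and it belongs to $\Sigma$ because
$\langle x,y\rangle\not\subset Y$.

Suppose that $R_x\setminus K_x$ contains a dense open subset $E$ of a
prime divisor. Then some component of
$\{(y,H)\in E\times\Sigma: T_y\subset H\}$ dominates $E$. Its fibres
over $\Sigma$ have dimension at least $(m-1)-(c-2)$ at every point. So
$\sigma(Y)\ge m-c+1$, contrary to \eqref{hyp}. This proves Step 1.

In particular $U\neq\emptyset$, and $\dim(T_x\cap T_y)=m-c$ for
general $(x,y)$.

\medskip\noindent
\emph{Step 2. For general $(x,y)$, there is a complete irreducible
curve in $Y\setminus K_x$ through $y$.}

The dimension of $K_x$ is the same for all general $x$. If it is at
most $m-2$, cut $Y$ with $m-1$ general hyperplanes through $y$.

If it is $m-1$, we claim that some line of $Y$ through $y$ misses
$T_x$, and hence $K_x$. This condition is constructible, so suppose
that it fails for general $(x,y)$. Since $y\notin T_x$ and
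$K_y\subset T_y$, we get
\[
K_y\subset\langle y,\,T_x\cap T_y\rangle\cong\PP^{m-c+1}.
\]
Hence $c=2$ and the inclusion is an equality. Fix a general $y$ and
project $Y$ to $\PP^2$ from the linear space $K_y$. A general $T_x$
meets $K_y$ in dimension $m-2$, so it maps onto a line, and the image
of $Y$ is a curve. A general tangent line of this curve pulls back to
a hyperplane which is tangent to $Y$ along a fibre of the projection.
Thus $\sigma(Y)\ge m-1$, contrary to \eqref{hyp}.

\medskip\noindent
\emph{Step 3. Every regular function on $U$ is a finite sum of
homogeneous regular functions of nonnegative degree.}

The torus $(\CC^*)^2$ acts on $U$ by scaling $\xi$ and $\eta$, so
every regular function is a finite sum of bihomogeneous ones. By
symmetry it suffices to show that a function $u$ of bidegree $(a,b)$
with $b<0$ is zero. Fix a general $\xi$ and put $x=[\xi]$. Then
$u(\xi,\cdot)$ is a section of $\mathcal O_Y(b)$ over
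$Y_\sm\setminus(R_x\cup K_x)$. By Step 1 and the normality of $Y$, it
extends to $Y\setminus K_x$. As $b<0$, it vanishes on every complete
curve there. By Step 2, $u=0$.

\medskip\noindent
\emph{Step 4. The field $\CC(z)$ is algebraically closed in $\CC(U)$.}

Let $u\in\CC(U)$ be algebraic over $\CC(z)$. After multiplying by a
nonzero polynomial in $z$, we may assume that $u$ is integral over
$\CC[z]$, and therefore regular on the smooth variety $U$.
Differentiating its minimal equation gives
\begin{equation}\label{diff}
du=\sum_{i=0}^r u_i\,dz_i,\qquad u_i\in\CC(z,u).
\end{equation}
The $dz_i$ are independent at every point of $U$, so the $u_i$ are
regular on $U$. They are also algebraic over $\CC(z)$, so they can be
differentiated in the same way, and so on.

Choose $n\ge0$ such that all homogeneous components of $u$ have degree
at most $n$. Comparing components in \eqref{diff} shows that those of
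the $u_i$ have degree at most $n-1$. After $n+1$ differentiations only
negative degrees remain, so by Step 3 all derivatives of order $n+1$
vanish. Now complete $z$ to local analytic coordinates on $U$. By
\eqref{diff}, $u$ depends on $z$ alone, and by Taylor's formula it is
a polynomial in $z$. This proves Step 4.

\medskip
To conclude, $z:U\to\CC^{r+1}$ is a submersion, so $f$ is onto. The
dominant map $U\to I$,
$(\xi,\eta)\mapsto([\xi],[\eta],[\xi+\eta])$, gives inclusions
\[
\CC(\PP^r)=\CC(z_1/z_0,\dots,z_r/z_0)\subset\CC(I)\subset\CC(U).
\]
An element of $\CC(I)$ which is algebraic over $\CC(\PP^r)$ lies in
$\CC(z)$ by Step 4. It is invariant under
$(\xi,\eta)\mapsto(t\xi,t\eta)$, so it lies in $\CC(\PP^r)$. Hence the
general fibre of $f$ is irreducible.

Finally let $c=1$. Then $\deg Y\ge2$, so $f$ is onto. A general fibre
$f^{-1}(q)$ has pure dimension $m$ and is finite over the $\PP^m$ of
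lines through $q$. Over a general line $\ell$ it consists of the
ordered pairs of distinct points of $Y\cap\ell$. So it suffices that
the monodromy of $\pi_q|_Y$ be the full symmetric group. A general
plane through $q$ cuts $Y$ in a smooth curve, and $q$ lies on none of
its bitangents or flex tangents. The monodromy of this curve is
transitive and generated by transpositions, so it is the symmetric
group. \qed

\begin{example}
This example justifies Remark 1 and is not used above. Let $M$ be a
general symmetric $3\times3$ matrix of quadratic forms on $\PP^6$. By
Bertini's theorem, $M$ is transverse to the rank strata. So
$\{\operatorname{rk}M\le1\}$ is a threefold which is smooth except at
the $64$ points where $M=0$, and at these it is analytically the cone
over the Veronese surface. Let $Y$ be its component through one such
point $p$. Then $Y$ is normal, and its Zariski tangent space at $p$ is
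all of $\PP^6$.

We check that $\sigma(Y)=0$, so that \eqref{hyp} holds. Suppose that a
hyperplane $\{h=0\}$ is tangent to $Y$ along $\Gamma\cap Y_\sm$, for a
complete irreducible curve $\Gamma\subset Y$. On the cone over
$\Gamma\cap Y_\sm$, transversality gives $dh=\operatorname{tr}(A\,dM)$
for a unique symmetric matrix $A$ conormal to the rank one stratum.
The entries of $A$ are regular and homogeneous of degree $-1$. They
stay regular over the points where $M=0$, because the six entries of
$dM$ are independent there. So they are sections of
$\mathcal O_\Gamma(-1)$, which gives $A=0$ and $h=0$, a contradiction.

Now let $q\in\PP^6$ be general. Then $q$ is not on the cone over $Y$
with vertex $p$, so $(p,y,q)\notin I$ for $y\ne p$. In an affine chart
around $p$, the matrix $M(x)-M(y)$ has rank at most $2$ for
$x,y\in Y$. So any limit $v$ of secant directions with $x,y\to p$
satisfies the nontrivial cubic equation $\det dM_p(v)=0$, and
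$(p,p,q)\notin I$ too. Thus $p\notin C_q$. But the fibre of $\pi_q|_Y$
is nonreduced at $p$. The locus defined by scheme-theoretic fibres
therefore consists of the nonempty closed set $C_q$ and finitely many
further points, among them $p$. It is not connected.
\end{example}

\begin{thebibliography}{PPY}

\bibitem[BV]{BV} E. Ballico and E. Ventura, \emph{Entry loci and
ranks}, arXiv:1912.00548.

\bibitem[G]{G} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{24} (1965) and
\textbf{28} (1966).

\bibitem[GP]{GP} L. Gruson and C. Peskine, \emph{On the smooth locus
of aligned Hilbert schemes: the $k$-secant lemma and the general
projection theorem}, arXiv:1010.2399.

\bibitem[K]{K} S. Kleiman, \emph{Tangency and duality}, CMS Conf.
Proc. \textbf{6}, Amer. Math. Soc., 1986, 163--225.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry
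I}, Springer, 2004.

\bibitem[LR]{LR} A. F. Lopez and Z. Ran, \emph{On the irreducibility
of secant cones, and an application to linear normality}, Duke Math.
J. \textbf{117} (2003), 389--401; arXiv:math/0111147.

\bibitem[Mo]{Mo} B. Moishezon, \emph{Complex surfaces and connected
sums of complex projective planes}, Lecture Notes in Math.
\textbf{603}, Springer, 1977.

\bibitem[PPY]{PPY} D. Panyushev, A. Premet and O. Yakimova, \emph{On
symmetric invariants of centralisers in reductive Lie algebras}, J.
Algebra \textbf{313} (2007), 343--391; arXiv:math/0610049.

\bibitem[S]{S} S. Skryabin, \emph{Invariants of finite group schemes},
J. London Math. Soc. (2) \textbf{65} (2002), 339--360.

\bibitem[Z]{Z} F. L. Zak, \emph{Tangents and secants of algebraic
varieties}, Transl. Math. Monographs \textbf{127}, Amer. Math. Soc.,
1993.

\bibitem[Za]{Za} O. Zariski, \emph{On the purity of the branch locus
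of algebraic functions}, Proc. Nat. Acad. Sci. USA \textbf{44} (1958),
791--796.

\end{thebibliography}

\end{document}
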